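\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{maintm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rems}{\noindent\textsl{REMARKS:}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\lrd}{L^2(\rd)}
\newcommand{\mif}{M^{\infty,1}}
\newcommand{\Mmpq}{M^{p,q}_m}
\newcommand{\vf}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\begin{abstract}
We give a short and self-contained proof that the weighted Sj\"ostrand
class $\mif_v$ is closed under inversion for every weight satisfying
the GRS-condition. One commutator estimate with an exponential cut-off
in phase space bounds the matrix coefficients of the inverse by an
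explicit geometric series. Neither discretization nor spectral theory
in Banach algebras is needed.
\end{abstract}

\title{A Short Proof of the Wiener Property of Sj\"ostrand's Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Sj\"ostrand's class $\mif$ is a space of symbols on $\rdd$ that is
defined without derivatives. A symbol belongs to it if its localized
Fourier transforms have a common integrable majorant. In
\cite{Sjo94,Sjo95} Sj\"ostrand showed that the Weyl transforms
$\sigma^w$ of such symbols have three properties.

(a) They are bounded on $\lrd$.

(b) They form an algebra under composition.

(c) This algebra contains the inverse of each of its members that is
invertible on $\lrd$ (the Wiener property).

The last statement is the difficult one. Gr\"ochenig
\cite[Thm.~4.6]{Gro06} extended it to the classes $\mif_v$, in which
the majorant is integrable against a weight $v$.

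\begin{maintm}
Let $v$ be a continuous, even, submultiplicative weight on $\rdd$ with
$\lim_{n\to\infty}v(nz)^{1/n}=1$ for all $z$. If $\sigma\in\mif_v$ and
$\sigma^w$ is invertible on $\lrd$, then $(\sigma^w)\inv=\tau^w$ with
$\tau\in\mif_v$.
\end{maintm}

The proof in \cite{Gro06} turns $\sigma^w$ into a matrix by means of a
tight Gabor frame. It relies on two other noncommutative Wiener lemmas:
that of Gr\"ochenig and Leinert \cite{GL04}, which controls the window
of the frame, and that of Baskakov \cite{Bas90,Bas97} for
convolution-dominated matrices. Since the matrix has a kernel, the
Riesz calculus is then used to treat its pseudo-inverse. The
generalizations in \cite{GS07,GR08,GPT} also pass through matrix
algebras, and the Fock space version in \cite{Ful} is deduced from
\cite{Gro06,GPT}.

A second line of work starts from Sj\"ostrand's own proof of the
unweighted matrix theorem \cite{Sjo95}. There the matrix is commuted
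with a slowly varying partition of unity, and the small errors are
removed by iteration. This method was developed further in
\cite{SS09} and \cite[Appendix]{GOR15}; see also \cite{Sun08,Sun11}
for related Wiener lemmas. Among recent papers, Merz
\cite[Thm.~6.1]{Mer} localizes and iterates to obtain polynomial decay,
and Jaur\'e \cite{Jau} reaches general weights from the unweighted
case by a transfer of spectral radii.

Our aim is to prove the theorem in one step, for all weights at once.
We keep Sj\"ostrand's idea of commuting with a slowly varying cut-off,
but we work on the continuous phase space, and we replace the partition
of unity by the translates of the single function $e^{-\delta|z|}$.
This choice does three things.

Firstly, the commutator is bounded by a convolution through a one-line
inequality. There are no blocks to count and no near and far parts to
separate.

Secondly, a Gaussian divided by $e^{-\delta|z|}$ is still square
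integrable. Hence the Cauchy--Schwarz inequality turns a localized
$L^2$-bound into a pointwise bound, and there is no coarse scale from
which to return.

Thirdly, the growth condition on $v$ says that $e^{-\delta|z|}$ is
integrable against $v$ for every $\delta>0$. The weight therefore costs
no additional argument.

The ingredients have a history. The description of $\mif_v$ by matrix
coefficients (Lemma~\ref{dict}) is due to Gr\"ochenig
\cite[Lemma~3.1, Thm.~3.2]{Gro06} and, independently, to Strohmer, as
recorded there. We reprove what we need of it. Commutation followed by
iteration is Sj\"ostrand's idea, and exponential weights with a small
rate go back to Combes and Thomas \cite{CT73}. Our contribution is
their combination in inequality \eqref{key} below and the resulting
proof.

Section~2 fixes the notation, and Section~3 translates the symbol
class into a condition on operators. Section~4 contains the proofs of
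(a)--(c). The theorem above depends only on Lemmas~\ref{grs},
\ref{dict} and Theorem~\ref{inverse}. The remaining statements show
that the other principal results of \cite{Gro06}, including the almost
diagonalization by Gabor frames, follow with little extra work.

\section{Background from Time-Frequency Analysis}

The facts quoted in this section are elementary and can be found in
\cite{Fol89,book}.

\subsection{The Short-Time Fourier Transform}

Write $T_xf(t)=f(t-x)$, $M_\xi f(t)=e^{2\pi i\xi\cdot t}f(t)$, and
$\pi(z)=M_{z_2}T_{z_1}$ for $z=(z_1,z_2)\in\rdd$. Let
$$
\vf(t)=2^{d/4}e^{-\pi|t|^2},\qquad \vf_z=\pi(z)\vf,\qquad
Vf(z)=\langle f,\vf_z\rangle .
$$
By Plancherel's theorem $V:\lrd\to L^2(\rdd)$ is an isometry.
Equivalently, $f=\int Vf(z)\vf_z\,dz$, and for $f\in\cS(\rd)$ this
integral converges in $\cS(\rd)$. A Gaussian integral gives
\begin{equation}\label{gauss}
|V\vf_z(w)|=G(w-z),\qquad\text{where } G(z)=e^{-\pi|z|^2/2}.
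\end{equation}
Since $Vf(w)=\langle Vf,V\vf_w\rangle$, it follows that
\begin{equation}\label{repro}
|Vf|\le G*|Vf|\qquad\text{for } f\in\lrd .
\end{equation}

\subsection{Weyl Transforms}

The Weyl transform of $\sigma\in\cS'(\rdd)$ is defined by
$\langle\sigma^wf,g\rangle=\langle\sigma,W(g,f)\rangle$ for
$f,g\in\cS(\rd)$, where
$$
W(g,f)(x,\xi)=\int_{\rd}g(x+\tfrac t2)\,\overline{f(x-\tfrac t2)}\,
e^{-2\pi i\xi\cdot t}\,dt .
$$
By the Schwartz kernel theorem, every continuous operator
$\cS(\rd)\to\cS'(\rd)$ is the Weyl transform of a unique
$\sigma\in\cS'(\rdd)$. This applies in particular to bounded operators
on $\lrd$.

\subsection{Weights}

We call $v:\rdd\to(0,\infty)$ \emph{admissible} if it is continuous
and even, satisfies $v(w+z)\le v(w)v(z)$, and obeys the
Gelfand--Raikov--Shilov (GRS) condition
$$
\lim_{n\to\infty}v(nz)^{1/n}=1\qquad\text{for all } z\in\rdd .
$$
This includes all weights considered in \cite{Gro06}. From
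$v(nz)^{1/n}\le v(z)$ we get $v\ge1$. The norm
$\|h\|_{L^1_v}=\int|h|v$ satisfies
$\|h*k\|_{L^1_v}\le\|h\|_{L^1_v}\|k\|_{L^1_v}$. Set
$$
\rho_\delta(z)=e^{-\delta|z|},\qquad \delta>0 .
$$

\begin{lemma}\label{grs}
If $v$ is admissible, then $v(z)\le C_\epsilon e^{\epsilon|z|}$ for
every $\epsilon>0$. Hence $L^1_v$ contains every $\rho_\delta$ and
every Gaussian.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{2d}$ be the standard basis. The GRS-condition at
$\pm e_i$ gives $v(ne_i)\le Ce^{\epsilon|n|/2d}$ for all $n\in\bZ$.
Write $z=r+\sum_i n_ie_i$ with $n_i\in\bZ$, $|n_i|\le|z|$, and
$r\in[-1,1]^{2d}$. Then
$v(z)\le v(r)\prod_iv(n_ie_i)\le C_\epsilon e^{\epsilon|z|}$.
\end{proof}

\subsection{Symbol Classes and Modulation Spaces}

Let $\Phi(z)=W(\vf,\vf)(z)=2^de^{-2\pi|z|^2}$ and
$\cV_\Phi\sigma(y,\zeta)=\langle\sigma,M_\zeta T_y\Phi\rangle$. The
class $\mif_v$ consists of all $\sigma\in\cS'(\rdd)$ with
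$$
\|\sigma\|_{\mif_v}=\int_{\rdd}\sup_{y\in\rdd}
|\cV_\Phi\sigma(y,\zeta)|\,v(\zeta)\,d\zeta<\infty .
$$
Sj\"ostrand's class is the case $v\equiv1$. It contains every
$\mif_v$, so tempered distributions suffice even when $v$ grows faster
than polynomially. Any other Gaussian window $\Psi$ gives an equivalent
norm, because
$|\cV_\Psi\sigma|\le\|\Phi\|_2^{-2}\,|\cV_\Phi\sigma|*|\cV_\Psi\Phi|$
\cite[Lemma~11.3.3]{book} and the last factor is a Gaussian.

The following spaces occur only in the supplementary results. We let
$M^1_v=\{f\in\lrd:Vf\in L^1_v\}$. If $1\le p,q\le\infty$ and the
weight $m$ is $v$-moderate, that is, $m(w+z)\le C_m m(w)v(z)$, then
$\Mmpq$ consists of those $f$ in the antidual of $M^1_v$ for which
$Vf$ lies in the weighted mixed-norm space $L^{p,q}_m$.

\section{Almost Diagonalization by Gaussians}

\begin{definition}
The \emph{envelope} of a continuous operator $A:\cS(\rd)\to\cS'(\rd)$
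is
$$
h_A(u)=\sup_{z\in\rdd}|\langle A\vf_z,\vf_{z+u}\rangle|,
\qquad u\in\rdd .
$$
\end{definition}

Thus $h_A$ is the least function with
$|\langle A\vf_z,\vf_w\rangle|\le h_A(w-z)$. It is lower
semicontinuous, hence measurable, and $h_I=G$ by \eqref{gauss}. Put
$j(z_1,z_2)=(z_2,-z_1)$, and note that $v\circ j$ is admissible
whenever $v$ is.

\begin{lemma}\label{dict}
\textup{(i)} For $\sigma\in\cS'(\rdd)$ we have
$\|\sigma\|_{\mif_v}=\|h_{\sigma^w}\|_{L^1_{v\circ j}}$.

\textup{(ii)} If $B$ is bounded on $\lrd$, then $VBV^*$ is the
integral operator on $L^2(\rdd)$ with kernel
$(w,z)\mapsto\langle B\vf_z,\vf_w\rangle$.
\end{lemma}

\begin{proof}
(i) The substitution $t=s+w_1-z_1$ in the definition of $W$ gives
$$
W(\vf_w,\vf_z)=e^{\pi i(w_1-z_1)\cdot(w_2+z_2)}\,
M_{j(w-z)}T_{(w+z)/2}\Phi .
$$
Therefore
$|\langle\sigma^w\vf_z,\vf_{z+u}\rangle|=|\cV_\Phi\sigma(z+u/2,j(u))|$.
Take the supremum over $z$ and integrate against $v(j(u))\,du$.

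(ii) For $F\in L^2(\rdd)$,
\[
VBV^*F(w)=\langle F,VB^*\vf_w\rangle
=\int\langle B\vf_z,\vf_w\rangle F(z)\,dz . \qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

Throughout this section $v$ is admissible. By Lemma~\ref{dict}(i), the
operators with $h_A\in L^1_v$ are exactly the Weyl transforms of the
symbols in $\mif_{v\circ j\inv}$.

\subsection{Boundedness and Composition}

\begin{tm}\label{bound}
If $h_A,h_B\in L^1_v$, then $A$ is bounded on $\lrd$ and on $\Mmpq$
for $1\le p,q\le\infty$ and all $v$-moderate $m$, and
$h_{AB}\le h_A*h_B$. In particular, $\mif_v$ is an algebra under the
composition of Weyl transforms.
\end{tm}

\begin{proof}
For $f\in\cS(\rd)$ we apply $A$ to $f=\int Vf(z)\vf_z\,dz$ and obtain
\begin{equation}\label{dom}
|V(Af)|\le h_A*|Vf| .
\end{equation}
By Young's inequality $A$ is bounded on $\lrd$, and then \eqref{dom}
holds on $\lrd$ by Lemma~\ref{dict}(ii). The choice $f=B\vf_z$ gives
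$h_{AB}\le h_A*h_B$.

Since $h_{A^*}(u)=h_A(-u)$, inequality \eqref{dom} also shows that
$A^*$ is bounded on $M^1_v$. So $A$ acts on the antidual by
$\langle Af,g\rangle=\langle f,A^*g\rangle$. The expansion
$A^*\vf_w=\int\langle A^*\vf_w,\vf_z\rangle\vf_z\,dz$ converges
absolutely in $M^1_v$, because $\|\vf_z\|_{M^1_v}\le Cv(z)$. Pairing it
with $f$ extends \eqref{dom} to the antidual. Now use
$L^1_v*L^{p,q}_m\subseteq L^{p,q}_m$.
\end{proof}

\subsection{The Wiener Property}

The next theorem carries the whole weight of the argument.

\begin{tm}\label{inverse}
Let $A$ be bounded and invertible on $\lrd$. If $h_A\in L^1_v$, then
$h_{A\inv}\in L^1_v$.
\end{tm}

\begin{proof}
Put $b=\max(1,\|A\inv\|)$ and
$$
k(u)=2b\,\min(1,\delta|u|)\,h_{A-I}(u).
$$
Since $h_{A-I}\le h_A+G\in L^1_v$, dominated convergence allows us to
fix $\delta>0$ so small that $\|k\|_{L^1_v}<1$. Then also
$\|k\|_1<1$. Let $c=\|G/\rho_\delta\|_2<\infty$. We shall show that
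\begin{equation}\label{series}
h_{A\inv}\le 2bc^2\sum_{n=0}^\infty k^{*n}*\rho_\delta ,
\end{equation}
where the term with $n=0$ is $\rho_\delta$. This suffices: by
Lemma~\ref{grs} we have $\rho_\delta\in L^1_v$, so the series converges
geometrically in $L^1_v$.

\medskip
\emph{Step 1: Passing to phase space.}
Let $K=V(A-I)V^*$ and $\tA=I+K$. On the range of $V$ the operator
$\tA$ is a unitary copy of $A$, and on the orthogonal complement it is
the identity. Thus
\begin{equation}\label{lift}
\tA V=VA,\qquad \|F\|_2\le b\,\|\tA F\|_2
\quad\text{for all } F\in L^2(\rdd).
\end{equation}
By Lemma~\ref{dict}(ii), the kernel of $K$ is bounded in modulus by
$h_{A-I}(w-z)$.

\medskip
\emph{Step 2: The commutator.}
For $x\in\rdd$ and $F\in L^2(\rdd)$ set
$$
\psi_x(w)=e^{-\delta|w-x|},\qquad NF(x)=\|\psi_xF\|_2 .
$$
The function $NF$ is continuous and bounded by $\|F\|_2$. The
inequality $|e^{-s}-e^{-t}|\le\min(1,|s-t|)(e^{-s}+e^{-t})$ gives
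$$
|\psi_x(w-u)-\psi_x(w)|\le\min(1,\delta|u|)
\big(\psi_x(w-u)+\psi_x(w)\big).
$$
Since $\psi_x(w)=\psi_{x-u}(w-u)$, the commutator
$[K,\psi_x]F=K(\psi_xF)-\psi_xKF$ satisfies
$$
2b\,\big|[K,\psi_x]F(w)\big|\le\int k(u)\,
\big(|\psi_xF|+|\psi_{x-u}F|\big)(w-u)\,du .
$$
We take the $L^2$-norm in $w$. By Minkowski's inequality and
$\|k\|_1<1$,
$$
2b\,\big\|[K,\psi_x]F\big\|_2\le NF(x)+(k*NF)(x).
$$
Now apply \eqref{lift} to $\psi_xF$, using
$\tA(\psi_xF)=\psi_x\tA F+[K,\psi_x]F$. This gives
$2NF\le2b\,N(\tA F)+NF+k*NF$, that is,
\begin{equation}\label{key}
NF\le 2b\,N(\tA F)+k*NF .
\end{equation}

\medskip
\emph{Step 3: Iteration.}
Insert \eqref{key} into itself repeatedly. The remainder after $n$
steps is $k^{*n}*NF\le\|k\|_1^n\|F\|_2$, which tends to $0$. Hence
\begin{equation}\label{iter}
NF\le 2b\sum_{n=0}^\infty k^{*n}*N(\tA F).
\end{equation}
Fix $z$ and take $F=VA\inv\vf_z$. Then $\tA F=V\vf_z$, so
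$|\tA F(w)|=G(w-z)$. By the triangle inequality
$\psi_x(w)\le\rho_\delta(x-z)/\rho_\delta(w-z)$, and therefore
$$
N(\tA F)(x)\le c\,\rho_\delta(x-z).
$$
On the other hand, \eqref{repro} and the Cauchy--Schwarz inequality
give
$$
|\langle A\inv\vf_z,\vf_x\rangle|=|F(x)|
\le\int\frac{G(w-x)}{\rho_\delta(w-x)}\,|\psi_x(w)F(w)|\,dw
\le c\,NF(x).
$$
Combining the last two estimates with \eqref{iter}, we find
$$
|\langle A\inv\vf_z,\vf_x\rangle|
\le2bc^2\sum_{n=0}^\infty(k^{*n}*\rho_\delta)(x-z)
\qquad\text{for all } x,z\in\rdd .
$$
This is \eqref{series}.
\end{proof}

The theorem of the introduction is now a translation.

\begin{tm}[Wiener Property]\label{wiener}
If $\sigma\in\mif_v$ and $\sigma^w$ is invertible on $\lrd$, then
$(\sigma^w)\inv=\tau^w$ with $\tau\in\mif_v$.
\end{tm}

\begin{proof}
Let $\tau\in\cS'(\rdd)$ be the symbol of the bounded operator
$(\sigma^w)\inv$. By Lemma~\ref{dict}(i),
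$h_{\sigma^w}\in L^1_{v\circ j}$. Theorem~\ref{inverse}, with the
weight $v\circ j$, gives $h_{\tau^w}\in L^1_{v\circ j}$. Hence
$\tau\in\mif_v$ by Lemma~\ref{dict}(i).
\end{proof}

\begin{cor}
If $\sigma\in\mif_{v\circ j\inv}$ and $\sigma^w$ is invertible on
$\lrd$, then it is invertible on $\Mmpq$ for $1\le p,q\le\infty$ and
all $v$-moderate $m$.
\end{cor}

\begin{proof}
By Theorems~\ref{inverse} and~\ref{bound}, both $\sigma^w$ and its
inverse are bounded on $\Mmpq$. They remain inverse to each other
there, because their adjoints are inverse to each other on $M^1_v$.
\end{proof}

\rems\ 1. The proof is quantitative. From \eqref{series},
$$
\|h_{A\inv}\|_{L^1_v}\le
\frac{2bc^2\,\|\rho_\delta\|_{L^1_v}}{1-\|k\|_{L^1_v}} .
$$
The same $\delta$, and hence the same bound, serves for every family of
operators with uniformly bounded inverses and with envelopes dominated
by one function in $L^1_v$.

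2. The argument also proves Baskakov's theorem. Let $A$ be an
invertible matrix on $\ell^2(\bZ^d)$ with
$|A_{\lambda\mu}|\le h(\lambda-\mu)$ and $h\in\ell^1_v$. Take $V=I$,
replace the $\vf_z$ by the standard basis, and replace integrals by
sums. Then \eqref{series} holds with $c=1$.

\subsection{Gabor Frames}

In \cite{Gro06} the regularity of dual windows \cite{GL04} and the
almost diagonalization by Gabor frames are inputs to the Wiener
property. Here they are consequences of it. We state the result for
bounded operators, so that all matrix entries are defined.

Let $\Lambda\subseteq\rdd$ be a lattice. Recall that
$\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame if
$Sf=\sum_\lambda\langle f,\pi(\lambda)g\rangle\pi(\lambda)g$ is bounded
and invertible on $\lrd$. In that case
$f=\sum_\lambda\langle f,\pi(\lambda)S\inv g\rangle\pi(\lambda)g$.

\begin{cor}\label{gabor}
Let $g\in M^1_v$ generate a frame on $\Lambda$. Then $S\inv g\in M^1_v$,
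and for a bounded operator $A=\sigma^w$ on $\lrd$ the following are
equivalent.

\textup{(i)} $\sigma\in\mif_{v\circ j\inv}$, that is, $h_A\in L^1_v$.

\textup{(ii)} There is $H\in L^1_v(\rdd)$ with
$|\langle A\pi(z)g,\pi(w)g\rangle|\le H(w-z)$ for all $w,z\in\rdd$.

\textup{(iii)} There is $H\in\ell^1_v(\Lambda)$ with
$|\langle A\pi(\mu)g,\pi(\lambda)g\rangle|\le H(\lambda-\mu)$ for all
$\lambda,\mu\in\Lambda$.
\end{cor}

\begin{proof}
Let $X$ be either $\rdd$ with Lebesgue measure or $\Lambda$ with
counting measure. For $f\in M^1_v$ put $\Gamma_f=|Vf|$,
$\check\Gamma_f(z)=\Gamma_f(-z)$, and
$E_f=G^{1/2}*\Gamma_f*\check\Gamma_f\in L^1_v$. From \eqref{repro} and
the identity $G(z-a)G(w-a)=G(w-z)^{1/2}e^{-\pi|a-(w+z)/2|^2}$ we obtain
\begin{equation}\label{two}
\int_X\Gamma_f(z-a)\,\Gamma_f(w-a)\,da\le C\,E_f(w-z).
\end{equation}
Since $|\langle\pi(a)f,\vf_z\rangle|=\Gamma_f(z-a)$, the case
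$X=\Lambda$, $f=g$ shows that $h_S\le CE_g$. Theorem~\ref{inverse} and
\eqref{dom} now give $S\inv g\in M^1_v$.

(ii) or (iii) $\Rightarrow$ (i). Let $\gamma=g/\|g\|_2^2$ if $X=\rdd$,
and $\gamma=S\inv g$ if $X=\Lambda$. In both cases $\gamma\in M^1_v$
and $\vf_z=\int_X\langle\vf_z,\pi(a)\gamma\rangle\pi(a)g\,da$. We
expand $\vf_z$ and $\vf_w$ in this way and use \eqref{two}:
\begin{align*}
|\langle A\vf_z,\vf_w\rangle|
&\le\int_X\!\int_XH(u)\,\Gamma_\gamma(z-a)\,\Gamma_\gamma(w-u-a)\,da\,du\\
&\le C\int_XH(u)\,E_\gamma(w-z-u)\,du .
\end{align*}
The last expression is an $L^1_v$-function of $w-z$.

(i) $\Rightarrow$ (ii) and (iii). By the isometry of $V$ and
\eqref{dom}, the bound in (ii) holds with
$H=h_A*\Gamma_g*\check\Gamma_g\in L^1_v$. Moreover $H\le G*H$ by
\eqref{repro}, so that
\[
\sum_{\lambda\in\Lambda}H(\lambda)v(\lambda)
\le\|H\|_{L^1_v}\,\sup_y\sum_{\lambda\in\Lambda}(Gv)(\lambda-y)<\infty
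\]
by Lemma~\ref{grs}.
\end{proof}

The expansions of $\vf_z$ in this proof converge absolutely in $M^1_v$.
Hence (ii) or (iii) still implies $h_A\in L^1_v$ if $A$ is only assumed
to be bounded from $M^1_v$ into its antidual.

\end{document}
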